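\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\sump}{\sideset{}{'}\sum}

\title{\bf On Rademacher Sums, Ford Circles,\\ and the Wave Equation in Mathieu Moonshine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng and Duncan proved that the weight $1/2$ (mock) modular forms of Mathieu moonshine are Rademacher sums. Their proof establishes the convergence of the sums by spectral theory, shows that they are mock modular, and then identifies them and their shadows. We give a shorter proof which runs in the opposite direction, applying the circle method to the moonshine functions themselves. A single energy estimate for the wave equation gives both the convergence of the main terms and the decay of the remainder. No Kloosterman zeta function, spectral decomposition or evaluation of exponential sums is needed, and the modularity of the Rademacher sums is never used.
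\end{abstract}

\tableofcontents

\section{Introduction}

The observation of Eguchi, Ooguri and Tachikawa \cite{EOT} on the elliptic genus of a $K3$ surface led to the assignment of a weight $1/2$ (mock) modular form $H_g$ to each element $g$ of the Mathieu group $M_{24}$ \cite{Ch,GHV1,GHV2,EH2}. In monstrous moonshine the corresponding functions are singled out by the genus zero property, which Duncan and Frenkel \cite{DF} recast in terms of Rademacher sums. Cheng and Duncan \cite{CD} showed that in this form the property persists for $M_{24}$:
\begin{quote}
Every $H_g$ is recovered by averaging its pole $-2q^{-1/8}$ over a congruence subgroup, with Rademacher's regularisation and order of summation.
\end{quote}

The sums in question are far from absolutely convergent. In \cite{CD} their convergence is deduced from the spectral theory of Selberg and Roelcke \cite{Se,Ro}, the Goldfeld--Sarnak estimate for the Kloosterman zeta function \cite{GS,Pr2}, and a Perron argument due to Knopp \cite{Kn}. The sums are then shown to be mock modular, and are expanded at every cusp. Their shadows, which are further Rademacher sums, are determined with the help of the Riemann--Roch theorem before the comparison with $H_g$ is made.

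Parts of this route have since been treated in other ways. Gannon \cite{Ga} gave an independent and effective proof of convergence, by rewriting the Kloosterman sums in terms of quadratic forms and extending a method of Hooley. Bringmann, Duncan and Rolen \cite{BDR} proved an analogue of the theorem for Maass--Jacobi Poincar\'e series. A pairing removes much of the case analysis there, while convergence rests on explicit Gauss sums and analytic continuation. The general method of Maass--Poincar\'e series (cf.\ \cite{BO}, and \cite[\S8]{JU} for a recent account) likewise constructs a modular object first and identifies it afterwards.

Here we start from $H_g$, whose modularity is already known. We cut its pole out along Ford circles, as Rademacher did for the partition function \cite{Ra}, and integrate over a low horizontal line. The pole yields the terms of the Rademacher sum, and what remains is a square-integrable function. To control both parts we regard a horocycle descending to the real axis as a wave on $\G_0(n)\backslash\HH$. In general such a wave may grow like $e^{t/4}$, and this is just too fast for our purposes. But in our cases there are no holomorphic forms of weight $1/2$, and an energy identity then lowers the exponent below $1/4$.

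The automorphic wave equation and its energy form are taken from Lax and Phillips \cite{LP}. The idea of estimating sums of Kloosterman sums through the inner product of two Poincar\'e series belongs to Selberg \cite{Se} and Goldfeld--Sarnak \cite{GS}, and Proposition \ref{prop:cancel} below is a version of their estimate, with a direct proof. The circle method was applied in small positive weight, together with spectral estimates, by Knopp and Pribitkin \cite{Kn,Pr1}; the case of the identity element is among the examples of \cite{Pr1} (see also \cite{EH1}). We take as known the transformation laws of the $H_g$ and the classical facts listed in Appendix \ref{app}. Everything else specific to the problem is proved below.

We recall the functions $H_g$ in \S\ref{sec:mock} and state the theorem in \S\ref{sec:rad}. The two properties of $H_g$ that we need are checked in \S\ref{sec:cusps}, which is the only place where conjugacy classes are distinguished. The energy estimate is proved in \S\ref{sec:waves}. It gives convergence in \S\ref{sec:conv}, and the identification in \S\ref{sec:coin}.

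\section{Mock Modular Forms}\label{sec:mock}

We begin with conventions. We write $z=x+iy$ and $\tau$ for points of the upper half-plane $\HH$, put $e(x)=e^{2\pi ix}$, and let $q$ stand for $e(z)$ or $e(\tau)$. Powers are principal. The entries of a matrix are called $a,b,c,d$, and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For $\sigma\in\SL_2(\Z)$ define $\epsilon(\sigma)$ by $\epsilon(\sigma)(cz+d)^{-1/2}\eta(\sigma z)=\eta(z)$, and set
\[
(u|\sigma)(z)=\epsilon(\sigma)^{-3}(cz+d)^{-1/2}u(\sigma z).
\]
Thus $\eta^3\cdot(u|\sigma)=(\eta^3u)|_2\sigma$, where $|_2$ is the usual action in weight $2$. We say that $u$ is \emph{bounded at the cusp} $\sigma\infty$ if $u|\sigma$ is bounded as $y\to\infty$.

Fix $g\in M_{24}$. Let $n$ be its order, $h$ the length of its shortest cycle on $24$ points, and $\chi(g)$ its number of fixed points. Then $h$ divides $n$ and $12$, and $\chi(g)=0$ exactly when $h>1$. Put
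\[
\G=\G_0(n),\qquad \rho_{n|h}(\g)=e(-cd/nh),\qquad \psi=\rho_{n|h}\,\epsilon^{-3},\qquad u|_\psi\g=\rho_{n|h}(\g)\,u|\g .
\]
The function $\rho_{n|h}$ is a character of $\G$, and $\psi(T)=e(1/8)$. A function on $\HH$ will be called \emph{automorphic} if $u|_\psi\g=u$ for all $\g\in\G$.

The mock modular form $H=q^{-1/8}(-2+90q+462q^2+\cdots)$ has a completion $\hat H=H+H^-$ with $\hat H|\sigma=\hat H$ for all $\sigma\in\SL_2(\Z)$ \cite{Zw,EH1}. Here $H^-$ is a period integral of $\eta^3$. We use only that it tends to $0$ as $y\to\infty$, and that its Fourier expansion in $x$ involves only the negative frequencies $-r^2/8$, $r$ odd. The McKay--Thompson series and their completions are
\begin{equation}\label{Hg}
H_g=\frac{\chi(g)}{24}H-\frac{\tilde T_g}{\eta^3}=-2q^{-1/8}+O(q^{7/8}),\qquad \hat H_g=H_g+\frac{\chi(g)}{24}H^- ,
\end{equation}
where $\tilde T_g$ is a holomorphic modular form of weight $2$ with $\rho_{n|h}(\g)\,\tilde T_g|_2\g=\tilde T_g$ for $\g\in\G$ \cite{Ch,GHV1,GHV2,EH2}. In particular $\hat H_g$ is automorphic. The explicit formulas fall into three groups.

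If $h=1$ then $n\in\{1,2,\dots,8,11,14,15,23\}$, and in the uniform notation of \cite{PZ},
\begin{equation}\label{Tg}
\tilde T_g=\frac{2\chi(g)}{\varphi(n)}\Big(\sum_{m|n}\mu(n/m)\Lambda_m-n\,s_n\Big),\qquad \Lambda_m(z)=\frac m{24}\big(mE_2(mz)-E_2(z)\big).
\end{equation}
Here $\varphi$ and $\mu$ are the functions of Euler and M\"obius, and $s_n\in S_2(\G_0(n))$. This cusp form is $0$ for $n\le8$, is $q+O(q^2)$ for $n=11,14,15$, and is $q+3q^2+O(q^3)$ for $n=23$.\footnote{The entry for $23AB$ in the table of the $\tilde T_g$ in the arXiv version of \cite{CD} contains a misprint. Formula \eqref{Tg} agrees with the Fourier coefficients tabulated there, and with \cite{PZ}.}

If $h>1$ and $n\ne21$ then $-H_g/2$ is the eta quotient given in Table \ref{tab}. Finally, for $n|h=21|3$,
\begin{equation}\label{H21}
H_g=\tfrac13\,U\,(1-7J),\qquad U(z)=\frac{\eta(z)^3}{\eta(3z)^2},\qquad J(z)=\frac{V(7z)}{V(z)},\qquad V(z)=\frac{\eta(z)^3}{\eta(3z)} .
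\end{equation}

\begin{table}[ht]\centering
\begin{tabular}{cclll}
\toprule
$[g]$&$n|h$&$-H_g/2$&$c$&$24\times$ order at $1/c$\\\midrule
$2B$&$2|2$&$1^52^{-4}$&$1$&$6$\\
$3B$&$3|3$&$1^33^{-2}$&$1$&$7$\\
$4A$&$4|2$&$1^{-3}2^84^{-4}$&$1,2$&$0,9$\\
$4C$&$4|4$&$1^12^24^{-2}$&$1,2$&$6,3$\\
$6B$&$6|6$&$1^{-1}2^23^26^{-2}$&$1,2,3$&$2,7,6$\\
$10A$&$10|2$&$2^15^110^{-1}$&$1,2,5$&$6,9,6$\\
$12A$&$12|2$&$2^{-1}3^{-1}4^26^312^{-2}$&$1,2,3,4,6$&$0,3,0,15,9$\\
$12B$&$12|12$&$1^12^{-1}4^16^112^{-1}$&$1,2,3,4,6$&$10,1,6,7,3$\\
\bottomrule
\end{tabular}
\caption{\footnotesize The symbol $\prod m^{r_m}$ stands for $\prod\eta(mz)^{r_m}$. The orders at the cusps other than $\infty$ are computed from \eqref{order}.}\label{tab}
\end{table}

\section{Rademacher Sums}\label{sec:rad}

In this section we state the theorem and isolate the properties of $H_g$ on which it depends. Let $\G_\infty=\{\pm T^\ell\}$. The non-trivial cosets in $\G_\infty\backslash\G$ are indexed by the lower rows $(c,d)$ with $c>0$. For such a coset put
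\begin{equation}\label{Rgamma}
R_\g(\tau)=\omega(\g)\,(c\tau+d)^{-1/2}\sum_{m\ge0}\frac{\big(2\pi i(\g\infty-\g\tau)/8\big)^{m+1/2}}{\G(m+3/2)},\qquad
\omega(\g)=\psi(\g)\,e\Big(-\frac a{8c}\Big).
\end{equation}
This is $q^{-1/8}|_\psi\g$ multiplied by the regularisation factor of \cite[\S4]{CD}. Note that $\omega(T\g)=\omega(\g)$ and $\omega(\g T)=e(1/8)\,\omega(\g)$. The \emph{Rademacher sum} is
\begin{equation}\label{R}
R_{n|h}(\tau)=q^{-1/8}+\lim_{K\to\infty}\sum_{\substack{\g\in\G_\infty\backslash\G\\0<c<K,\ |d|<K^2}}R_\g(\tau).
\end{equation}

\begin{thm}[Cheng--Duncan]\label{thm:main}
For every $g\in M_{24}$ the limit \eqref{R} exists, locally uniformly on $\HH$, and $H_g=-2R_{n|h}$.
\end{thm}

Beyond the general facts of \S\ref{sec:mock}, the proof uses only the following.

\begin{prop}\label{prop:cusps}
For every $g\in M_{24}$:
\begin{enumerate}
\item[\rm(i)] $\hat H_g$ is bounded at each cusp of $\G$ other than $\infty$;
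\item[\rm(ii)] a holomorphic automorphic function $u$ which is bounded at every cusp is zero.
\end{enumerate}
\end{prop}

\section{Cusps}\label{sec:cusps}

We prove the two parts of Proposition \ref{prop:cusps} together, for each of the three groups of formulas in turn.

\begin{lem}
Proposition \ref{prop:cusps} holds if $h=1$.
\end{lem}
\begin{proof}
Let $\sigma\in\SL_2(\Z)$ with $n\nmid c$. Since $\hat H|\sigma=\hat H=-2q^{-1/8}+O(1)$, part (i) amounts to
\begin{equation}\label{want}
\tilde T_g|_2\sigma=-\chi(g)/12+O(q^{1/8}).
\end{equation}
The constant term of $\Lambda_m|_2\sigma$ is $(\gcd(m,c)^2-m)/24$. Now $\sum_{m|n}\mu(n/m)m=\varphi(n)$. The sum $\sum_{m|n}\mu(n/m)\gcd(m,c)^2$ factors over the prime powers exactly dividing $n$, and the factor at one not dividing $c$ is zero. So the constant term in \eqref{want} is correct. This settles all cusps of width at most $8$.

There remains the cusp $S\infty=0$ for $n=11,14,15,23$. The proper divisors $m$ of $n$ are less than $8$, so the corresponding $\Lambda_m|_2S$ are constant up to $O(q^{1/8})$. By \eqref{LS} and \eqref{Fricke},
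\[
(\Lambda_n-ns_n)|_2S=\tfrac{1-n}{24}-q^{1/n}-3q^{2/n}+s_n(z/n)+O(q^{3/n}).
\]
The non-constant part is $O(q^{2/n})$ for $n=11,14,15$, and $O(q^{3/23})$ for $n=23$. These exponents exceed $1/8$, and (i) follows.

For (ii), $s=\eta^3u$ is a cusp form of weight $2$ on $\G_0(n)$, so it is zero if $n\le8$. Otherwise $s|_2S=O(q^{1/8})$, and \eqref{Fricke} gives $s=O(q^{n/8})$. Thus $s=O(q^2)$, and $s=O(q^3)$ if $n=23$. In either case $s=0$, by Appendix \ref{app}.
\end{proof}

\begin{lem}
Proposition \ref{prop:cusps} holds if $h>1$ and $n\ne21$.
\end{lem}
\begin{proof}
By Table \ref{tab}, the order of $H_g$ at each cusp other than $\infty$ lies in $[0,1)$. This gives (i). For (ii), $u/H_g$ is a modular function on $\G$ without poles in $\HH$. Its order at each of those cusps is an integer greater than $-1$, and it vanishes at $\infty$. Hence it is zero.
\end{proof}

\begin{lem}
Proposition \ref{prop:cusps} holds if $n=21$.
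\end{lem}
\begin{proof}
The function $U=-H_{3B}/2$ is automorphic, because $\rho_{3|3}=\rho_{21|3}$ on $\G_0(21)$. So $J$ is a modular function on $\G_0(21)$, by \eqref{H21}. At the cusps $\infty,0,\frac13,\frac17$ the orders of $U$ are $-\frac18,\frac{49}{24},-\frac78,\frac7{24}$, and those of $J$ are $0,-2,0,2$. Now $V$ has period $1$, weight $1$, and order $0$ at $\frac13$, so $V(\frac13+iy)\sim C/y$ as $y\to0$, with $C\neq0$. Therefore
\[
J(\tfrac13+iy)=V(\tfrac13+7iy)/V(\tfrac13+iy)\to\tfrac17 .
\]
Thus $1-7J$ vanishes at $\frac13$, and (i) follows from \eqref{H21}.

For (ii), the modular function $u/U$ vanishes at $\infty$ and $\frac13$, has at most a double pole at $0$, and has no other poles. Subtracting a multiple of $J$ leaves at most one simple pole, and so leaves a constant, as $X_0(21)$ has genus one. Hence $u/U=C_1+C_2J$. This vanishes at points where $J=1$ and $J=\frac17$, so $u=0$.
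\end{proof}

\section{Waves}\label{sec:waves}

In this section we prove the estimate on which both convergence and coincidence depend. For automorphic functions put
\[
\langle u,v\rangle=\int_{\G\backslash\HH}u\bar v\,y^{-3/2}\,dx\,dy,\qquad
D(u)=4\int_{\G\backslash\HH}|\partial_{\bar z}u|^2\,y^{1/2}\,dx\,dy,
\]
and $\|u\|^2=\langle u,u\rangle$. The weight $1/2$ Laplacian
\[
\Delta=-4y^{3/2}\partial_z\,y^{1/2}\partial_{\bar z}=-y^2(\partial_x^2+\partial_y^2)+\tfrac i2y\partial_x-\tfrac12y\partial_y
\]
commutes with $|_\psi$. By Stokes' theorem it is symmetric, with $\langle\Delta u,u\rangle=D(u)$, on the smooth automorphic functions of compact support modulo $\G$. Proposition \ref{prop:cusps}(ii) enters through the following Poincar\'e inequality. It is a standard consequence of spectral theory (cf.\ \cite{Ro}), but a direct proof is short.

\begin{lem}\label{lem:gap}
There is a $\lambda>0$ such that $D(u)\ge\lambda\|u\|^2$ for all smooth automorphic $u$ of compact support modulo $\G$.
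\end{lem}
\begin{proof}
Suppose first that $u$ is supported in a small neighbourhood of a cusp $\sigma\infty$. Expand $u|\sigma=\sum_m u_m(y)e(mx)$, with $m$ in an arithmetic progression. Up to the width of the cusp, the contribution of $u_m$ to $D(u)$ is
\[
\int|u_m'+2\pi mu_m|^2y^{1/2}dy=\int\Big(|u_m'|^2+\big(4\pi^2m^2-\tfrac{\pi m}y\big)|u_m|^2\Big)y^{1/2}dy .
\]
If the neighbourhood is small enough then $4\pi^2m^2\ge\pi m/y$ there for every $m$. Also, Cauchy--Schwarz applied to $\int|u_m|^2y^{-3/2}dy=4\operatorname{Re}\int u_m'\bar u_my^{-1/2}dy$ gives $\int|u_m|^2y^{-3/2}dy\le16\int|u_m'|^2y^{1/2}dy$. So $\|u\|^2\le16D(u)$ for such $u$.

Now suppose that $\|u_j\|=1$ and $D(u_j)\to0$. Since $\int|\nabla v|^2=4\int|\partial_{\bar z}v|^2$ for compactly supported $v$ in the plane, the $u_j$ are locally bounded in $H^1$. By Rellich's theorem we may assume that $u_j\to u$ locally in $L^2$. The limit is automorphic and holomorphic, with $\|u\|\le1$. Finiteness of the norm excludes negative powers of $q$ at each cusp, so $u=0$ by Proposition \ref{prop:cusps}(ii). Let $\vartheta$ be a smooth $\G$-invariant function, supported in the above neighbourhoods and equal to $1$ in smaller ones. Then $\|(1-\vartheta)u_j\|\to0$ and $\|\vartheta u_j\|^2\le16D(\vartheta u_j)\to0$, a contradiction.
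\end{proof}

Fix $0<\alpha\le\frac1{10}$ so small that $\theta=\frac14-\alpha$ satisfies $\frac1{16}-\theta^2\le\lambda$.

If $\Phi(z+1)=e(-1/8)\Phi(z)$, write $P[\Phi]=\sum_{\g\in\G_\infty\backslash\G}\Phi|_\psi\g$. By an \emph{amplitude} we mean a smooth function $A$ on $\HH$ with this periodicity, which vanishes for $y\ge1$ and is bounded together with its first and second derivatives. By a \emph{profile} we mean a smooth function $\phi$ on $\R$ which vanishes on $(-\infty,0]$. The associated \emph{wave} is
\[
W_{A,\phi}(t)=P\big[A(z)\,y^{1/4}\phi(t+\log y)\big].
\]
The function in brackets is supported in $e^{-t}\le y\le1$. So the sum is locally finite, has compact support modulo $\G$, and vanishes for $t\le0$.

\begin{prop}\label{prop:wave}
For $L\ge1$ we have
\[
\|W_{A,\phi}(L)\|\ll L^3\big(\|\phi\|_2+e^{\theta L}\|\phi\|_1\big),
\]
where the norms of $\phi$ are taken on $[0,L]$. The implied constant depends only on $g$ and the bounds for $A$.
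\end{prop}
\begin{proof}
Write $W=W_\phi=W_{A,\phi}$, so that $\dot W_\phi=W_{\phi'}$, and let $N(\phi)=\|\phi\|_2+\|\phi'\|_2$. The operator $\Box=\partial_t^2+\Delta-\frac1{16}$ annihilates $G=y^{1/4}\phi(t+\log y)$. Hence $\Box W=P[\Phi]$, where
\[
\Phi=G\,\Delta A-2y^2A_yG_y\ll y^{5/4}\big(|\phi|+|\phi'|\big)(t+\log y)\,\mathbf 1_{y\le1}.
\]
The sum of $(\operatorname{Im}\g z)^{3/2}$ over the cosets with $\operatorname{Im}\g z\le1$ is bounded on $\HH$. To see this, enlarge $\G$ to $\SL_2(\Z)$, move $z$ into the standard fundamental domain, and use $\sum_{c\ge1}\sum_d|cz+d|^{-3}\ll y^{-2}$. So Cauchy--Schwarz and unfolding give, for $0\le t\le L$,
\[
\|\Box W(t)\|^2\ll\int_0^1\!\!\int_0^1|\Phi|^2y^{-3}\,dx\,dy\ll N(\phi)^2 .
\]

The energy $\|\dot W\|^2+D(W)-\frac1{16}\|W\|^2$ vanishes at $t=0$ and has derivative $2\operatorname{Re}\langle\Box W,\dot W\rangle$. By Lemma \ref{lem:gap} and the choice of $\theta$,
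\[
\|\dot W(t)\|^2\le\theta^2\|W(t)\|^2+2\int_0^t\|\Box W\|\,\|\dot W\| .
\]
Let $m_\phi(t)$ be the maximum of $\|W_\phi\|$ on $[0,t]$. Then $m_{\phi'}^2\le\theta^2m_\phi^2+CLN(\phi)\,m_{\phi'}$ on $[0,L]$ for some constant $C$, whence
\begin{equation}\label{E1}
m_{\phi'}(t)\le\theta\,m_\phi(t)+CLN(\phi).
\end{equation}
As $m_\phi(t)\le\int_0^tm_{\phi'}$, Gronwall's inequality yields
\begin{equation}\label{E2}
m_{\phi'}(L)\le CLN(\phi)\,e^{\theta L}.
\end{equation}
Finally, let $\phi_1$ and $\phi_2$ be the profiles with $\phi_1'=\phi$ and $\phi_2'=\phi_1$. Applying \eqref{E1} to $\phi_1$ and \eqref{E2} to $\phi_2$, we get $m_\phi(L)\ll LN(\phi_1)+LN(\phi_2)e^{\theta L}$. The claim follows, since $N(\phi_1)\le\|\phi\|_2+L^{1/2}\|\phi\|_1$ and $N(\phi_2)\le2L^{3/2}\|\phi\|_1$.
\end{proof}

\section{Convergence}\label{sec:conv}

Our aim in this section is to show that the limit \eqref{R} exists. From now on $\tau$ lies in a fixed compact subset of $\HH$, on which $\operatorname{Im}\tau\ge y_0$ with $0<y_0\le1$, and all estimates are uniform in $\tau$. A primed sum runs over the lower rows $(c,d)$ of elements $\g\in\G$ with $0\le d<c$. There are at most $c$ of these for each $c$.

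For $\xi\in\HH$ and $0<Y<y_0/4$ define
\[
\kappa(\xi)=\sum_{k\ge1}e\big((k-\tfrac18)\xi\big),\qquad \Pi_Yu=\int_0^1u(x+iY)\,\kappa(\tau-x-iY)\,dx .
\]
Thus $\Pi_Y$ extracts the positive frequencies of $u$ at height $Y$, and continues them holomorphically to $\tau$. Writing each non-trivial coset as $\G_\infty\g T^\ell$, we obtain
\begin{equation}\label{unfold1}
\Pi_YP[\Phi]=\Pi_Y\Phi+\sump\int_{\operatorname{Im}z=Y}(\Phi|_\psi\g)(z)\,\kappa(\tau-z)\,dz
\end{equation}
whenever the sum is absolutely convergent. Choose a smooth $\beta(y)$ equal to $1$ for $y\le y_0/4$ and to $0$ for $y\ge y_0/2$. We use the two amplitudes
\[
A(z)=\beta(y)\,e(-x/8),\qquad A_\tau(z)=\beta(y)\,\overline{\kappa(\tau-z)} .
\]
If $\nu\ge0$ is a profile supported in $[0,1]$, $u$ is automorphic and locally integrable, and $t$ is large, then unfolding gives
\begin{equation}\label{unfold2}
\langle u,W_{A_\tau,\nu}(t)\rangle=\int\nu(s)\,Y^{-1/4}\,\Pi_Yu\;ds,\qquad Y=e^{s-t}.
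\end{equation}

Convergence depends on the sum
\[
\Sigma(K)=\sump_{c<K}\frac{\omega(\g)}c\,\kappa(\tau+d/c),
\]
for which the trivial bound is $O(K)$. The next lemma finds a profile whose wave reproduces $\Sigma(K)$, including the sharp cutoff. Let $\phi(s)=(e^{s/2}-1)^{-1/2}$ for $s>0$ and $\phi(s)=0$ otherwise. This function is integrable, although not smooth, and we define $W_{A,\phi}$ by the same formula as before.

\begin{lem}\label{lem:abel}
Let $t$ be large, let $0<t'-t\le3$, and put $Y=e^{-t'}$ and $K=e^{(t+t')/2}$. Then
\[
Y^{-1/4}\,\Pi_YW_{A,\phi}(t)=\sqrt2\,\pi\,e(-\tfrac18)\,\Sigma(K)+O(K^{1/3}).
\]
\end{lem}
\begin{proof}
We apply \eqref{unfold1}. The trivial coset contributes nothing, because $\phi(t-t')=0$. For the others write $z=-d/c+Y(p+i)$ with $p\in\R$, and $r=\sqrt{1+p^2}$. Then $cz+d=icY(1-ip)$, and $v=\operatorname{Im}\g z=1/(c^2Yr^2)$. Hence
\[
v^{1/4}\phi(t+\log v)=(e^{t/2}-v^{-1/2})^{-1/2}=Y^{-1/4}(K-cr)^{-1/2}
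\]
if $cr<K$, and the left side is zero otherwise. So only $c<K$ occurs, and with $X=K/c$ the contribution of $\g$ to $Y^{-1/4}\Pi_YW_{A,\phi}(t)$ is
\begin{equation}\label{term}
e(-\tfrac18)\,\frac{\psi(\g)}c\int_{r<X}A(\g z)\,\kappa(\tau-z)\,\frac{(1-ip)^{-1/2}}{\sqrt{X-r}}\,dp .
\end{equation}
We have $Y\asymp1/K$. Therefore $|\g z-a/c|=1/(c^2Yr)\ll K/(c^2r)$ and $|z+d/c|=Yr\ll1/c$, so that
\[
A(\g z)\,\kappa(\tau-z)=e(-a/8c)\,\kappa(\tau+d/c)+O\big(\min(1,K/(c^2r))+1/c\big).
\]
The imaginary part of $(1-ip)^{-1/2}$ is odd in $p$, and its modulus is at most $\sqrt2$ times its real part. For $p>0$ we have $\operatorname{Re}(1-ip)^{-1/2}\,dp=dr/\sqrt{2(r-1)}$. Since
\[
\int_1^X\frac{dr}{\sqrt{(X-r)(r-1)}}=\pi,\qquad\int_1^X\frac{dr}{r\sqrt{(X-r)(r-1)}}=\frac\pi{\sqrt X},
\]
the quantity \eqref{term} equals
\[
\sqrt2\,\pi\,e(-\tfrac18)\,\frac{\omega(\g)}c\Big(\kappa(\tau+d/c)+O\big(\min(1,K^{1/2}c^{-3/2})+1/c\big)\Big).
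\]
Summing the errors over $d$ and over $c<K$ gives $O(K^{1/3})$.
\end{proof}

\begin{prop}\label{prop:cancel}
We have $\Sigma(K)\ll K^{1/2-\alpha/3}$.
\end{prop}
\begin{proof}
Let $K$ be large and put $\delta=K^{-1/2-\alpha}$. Choose a profile $\nu$ supported in $[0,\delta]$, with $\int\nu=1$ and $0\le\nu\le2/\delta$. Then $\phi*\nu$ is also a profile. Consider
\[
W_1=W_{A,\phi*\nu}(\log K-1)=\int\nu(s)\,W_{A,\phi}(\log K-1-s)\,ds,\qquad W_2=W_{A_\tau,\nu}(\log K+1).
\]
By \eqref{unfold2}, $\langle W_1,W_2\rangle$ is an average of the quantities in Lemma \ref{lem:abel}, with $K$ replaced by numbers $K'\in[Ke^{-\delta},K]$. Trivially $\Sigma(K')=\Sigma(K)+O(1+\delta K)$. Hence
\[
\Sigma(K)\ll\|W_1\|\,\|W_2\|+K^{1/3}+K^{1/2-\alpha}.
\]
We have $\|\nu\|_1=1$ and $\|\nu\|_2\ll\delta^{-1/2}$. Also $\|\phi*\nu\|_1\ll1$, and $\|\phi*\nu\|_\infty\ll\delta^{-1/2}$ because $\phi(s)\ll s^{-1/2}$. So $\|\phi*\nu\|_2\ll\delta^{-1/4}\le K^\theta$. Proposition \ref{prop:wave} now gives
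\[
\|W_1\|\ll K^{1/4-\alpha}\log^3K,\qquad\|W_2\|\ll K^{1/4+\alpha/2}\log^3K,
\]
and the claim follows.
\end{proof}

To pass from $\Sigma(K)$ to the Rademacher sum, put $B=2/y_0$. For $w$ on the line $\operatorname{Im}w=B$ define
\[
\Omega(w)=e(-\tfrac18)\,e(-w/8)\,(w/i)^{-3/2},\qquad
M_K(w)=\sump_{c<K}\frac{\omega(\g)}{c^{3/2}}\,\kappa\Big(\tau+\frac dc+\frac1{c^2w}\Big).
\]
Integrals in $w$ are taken from left to right along this line, on which $\Omega$ is integrable.

\begin{prop}\label{prop:conv}
The functions $M_K$ are uniformly bounded, and converge to a limit $M$ uniformly in $w$ and $\tau$. The limit \eqref{R} exists uniformly in $\tau$, and
\[
R_{n|h}(\tau)=q^{-1/8}+\int\Omega(w)M(w)\,dw .
\]
\end{prop}
\begin{proof}
Since $|1/(c^2w)|\le y_0/(2c^2)$, dropping this term changes each summand of $M_K$ by $O(c^{-7/2})$. These changes are absolutely summable. The series that remains converges uniformly, by Proposition \ref{prop:cancel} and partial summation. This proves the first assertion.

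Let $\xi=\tau+d/c$, so that $\g\infty-\g\tau=1/(c^2\xi)$. Then
\[
R_\g(\tau)=\frac{\omega(\g)\,e(\frac18)}{c^{3/2}\,\xi}\sum_{m\ge0}\frac{(\pi/4)^{m+1/2}}{\G(m+3/2)}\Big(\frac i{c^2\xi}\Big)^m
=\frac{\omega(\g)}{c^{3/2}}\int\Omega(w)\,\frac i{2\pi}\,\frac{dw}{\xi+1/(c^2w)} .
\]
The first equality is \eqref{Rgamma}. For the second, expand the last fraction as a geometric series, using $|c^2w\xi|\ge2$, and apply Hankel's formula \eqref{Hankel}.

Replacing $\g$ by $\g T^\ell$ replaces $\xi$ by $\xi+\ell$ and multiplies $\omega$ by $e(\ell/8)$. For $0\le d<c<K$, the condition $|d+\ell c|<K^2$ defines an interval of $\ell$ which contains all $|\ell|\le K-1$. So by the Lipschitz formula \eqref{Lip}, the finite sum in \eqref{R} equals
\[
\int\Omega(w)M_K(w)\,dw+O\Big(K^{-1}\sump_{c<K}c^{-3/2}\Big).
\]
The error is $O(K^{-1/2})$, and we may let $K\to\infty$.
\end{proof}

\section{Coincidence}\label{sec:coin}

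It remains to identify the limit. Put $F=-H_g/2$ and $\hat F=-\hat H_g/2$, and write
\[
\hat F=Q+f,\qquad Q=P\big[q^{-1/8}\mathbf 1_{y>B}\big].
\]
Since $B>1$, the summands of $Q$ are supported on disjoint horoballs, bounded by shrunken Ford circles. By \eqref{Hg} and Proposition \ref{prop:cusps}(i), the remainder $f$ is bounded at every cusp, and it is locally bounded on $\HH$. Therefore $\|f\|<\infty$. As $\hat F-F$ has only negative frequencies, we have
\begin{equation}\label{split}
F(\tau)-q^{-1/8}=\Pi_Y\hat F=\Pi_YQ+\Pi_Yf
\end{equation}
for all small $Y$.

\begin{lem}\label{lem:ford}
As $Y\to0$ we have $\Pi_YQ\to R_{n|h}(\tau)-q^{-1/8}$.
\end{lem}
\begin{proof}
Put $K=\sqrt{B/Y}$ and apply \eqref{unfold1}. The trivial coset contributes nothing. For the others, the integral runs along the chord on which $\operatorname{Im}\g z>B$, if there is one. Substitute $w=\g z-a/c$. Then
\[
z=-\frac dc-\frac1{c^2w},\qquad(cz+d)^{-1/2}\,dz=-e(-\tfrac18)\,c^{-3/2}(w/i)^{-3/2}\,dw .
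\]
The chord becomes an arc of the circle $\operatorname{Im}w=Yc^2|w|^2$, traversed from right to left. Its ends satisfy $\operatorname{Im}w=B$ and $c|w|=K$. The integrand is holomorphic for $\operatorname{Im}w\ge B$, so we may replace the arc by the segment joining its ends. The contribution of $\g$ is thus
\[
\frac{\omega(\g)}{c^{3/2}}\int_{\operatorname{Im}w=B,\ c|w|<K}\Omega(w)\,\kappa\Big(\tau+\frac dc+\frac1{c^2w}\Big)\,dw ,
\]
the segment being empty exactly when the chord is. Summing over $\g$, we find
\[
\Pi_YQ=\int\Omega(w)\,M_{K/|w|}(w)\,dw .
\]
The lemma follows from Proposition \ref{prop:conv} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Convergence was shown in Proposition \ref{prop:conv}. By \eqref{split} and Lemma \ref{lem:ford}, $\Pi_Yf\to F(\tau)-R_{n|h}(\tau)$ as $Y\to0$. Fix a non-zero profile $\nu\ge0$ supported in $[0,1]$. Then \eqref{unfold2} gives
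\[
\lim_{t\to\infty}e^{-t/4}\langle f,W_{A_\tau,\nu}(t)\rangle=\big(F(\tau)-R_{n|h}(\tau)\big)\int\nu(s)e^{-s/4}\,ds .
\]
By Proposition \ref{prop:wave} the inner product is $O(\|f\|\,t^3e^{\theta t})$, and $\theta<1/4$. So the limit is zero, and $R_{n|h}=F=-H_g/2$.
\end{proof}

\section{Conclusion and Discussion}

We have seen that the Rademacher summability of $H_g$ follows from two properties: it has a pole at only one cusp, and there is no holomorphic form of the same weight and multiplier. The arguments of \S\S\ref{sec:waves}--\ref{sec:coin} use nothing about $\psi$ except the second property, the identity $|\psi|=1$, and the value $\psi(T)$. The mock modularity of $R_{n|h}$ and the formula for its shadow, which are steps in \cite{CD}, become consequences of the theorem.

The other approaches give some information that ours does not. The spectral argument of \cite{CD} also treats convergence for pairs $n|h$ which do not come from $M_{24}$, whether or not holomorphic forms exist. The bounds of \cite{Ga} are explicit, whereas our exponent $\alpha$ comes from a compactness argument. It would be interesting to know whether the energy method extends to the vector-valued sums of umbral moonshine, where holomorphic forms of weight $1/2$ can occur.

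\appendix
\section{Classical Formulas}\label{app}

We collect here the standard facts used above; see for example \cite{CS} for those concerning modular forms.

\emph{Cusps and eta quotients.} For the values of $n$ that occur, the cusps of $\G_0(n)$ are represented by the $1/c$ with $c|n$. The cusp $1/n$ is equivalent to $\infty$, and $1/1$ to $0$. The width of $1/c$ is $v=n/\gcd(n,c^2)$, and the order of $\prod_m\eta(mz)^{r_m}$ there, in the local parameter $q^{1/v}$, is
\begin{equation}\label{order}
\frac v{24}\sum_mr_m\frac{\gcd(c,m)^2}m .
\end{equation}

\emph{Weight two.} Let $E_2=1-24(q+3q^2+\cdots)$. Its transformation law shows that $\Lambda_m|_2\sigma$ has constant term $(\gcd(m,c)^2-m)/24$, and that
\begin{equation}\label{LS}
(\Lambda_m|_2S)(z)=\tfrac1{24}\big(E_2(z/m)-mE_2(z)\big).
\end{equation}
The space $S_2(\G_0(n))$ is zero for $n\le8$. For $n=11,14,15$ it is spanned by the eta product $1^211^2$, $1^12^17^114^1$, $1^13^15^115^1$ respectively, each of the form $q+O(q^2)$. For $n=23$ it is spanned by
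\[
\eta(z)\eta(23z)\sum_{j,k\in\Z}q^{j^2+jk+6k^2}=q+O(q^2),\qquad\eta(z)^2\eta(23z)^2=q^2+O(q^3).
\]
For these four levels, the inversion formulas for $\eta$ and for theta series show that every cusp form $s$ satisfies
\begin{equation}\label{Fricke}
(s|_2S)(z)=-s(z/n)/n .
\end{equation}

\emph{Lipschitz summation.} If $I$ is a finite interval of integers containing all $|\ell|\le K-1$, then as $K\to\infty$,
\begin{equation}\label{Lip}
\kappa(\xi)=\frac i{2\pi}\sum_{\ell\in I}\frac{e(\ell/8)}{\xi+\ell}+O(1/K),
\end{equation}
uniformly for $\xi$ in compact subsets of $\HH$. This is the partial fraction expansion of $\kappa(\xi)=e(7\xi/8)/(1-e(\xi))$. The two tails are estimated by partial summation, the sums of $e(\ell/8)$ being bounded.

\emph{Hankel's formula.} For $s>1$ and $B>0$,
\begin{equation}\label{Hankel}
\int_{\operatorname{Im}w=B}e(-w/8)\,(w/i)^{-s}\,dw=\frac{2\pi\,(\pi/4)^{s-1}}{\G(s)} .
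\end{equation}
This is $\frac1{2\pi i}\int e^pp^{-s}dp=1/\G(s)$, taken up a vertical line in the right half-plane, with $p=\pi w/4i$.

\end{document}
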